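# The exact finiteness threshold for Bruhat intervals in Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Coxeter group $W$ and every $k$, we determine whether $W$ has finitely many isomorphism types of Bruhat intervals of length $k$. This happens exactly when $k<\kappa(W)$, where $\kappa(W)\in\{3,4,5,6,\infty\}$ is read off from the Coxeter diagram. The finiteness is uniform over all groups with $\kappa(W)>k$. This extends theorems of Dyer and of Barkley and Gaetz to the largest possible class of groups.

## 1. Introduction

Dyer [D2] proved that, for each $k$, only finitely many posets occur as Bruhat intervals of length $k$ in finite Coxeter groups. Barkley and Gaetz [BG, Theorem 1.1] proved the same for affine groups.

They also showed that every other irreducible group of finite rank has infinitely many types of intervals of *some* length [BG, Theorem 1.2]. Their bound on that length depends on the group: it is the total length of three reflections generating a universal reflection subgroup. Wang [W] had used such subgroups to construct infinite intervals in twisted Bruhat orders. In the universal group of rank three, length three suffices [BB, Example 2.7.9].

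These results leave open which lengths behave finitely in a given group. We answer this completely.

Let $(W,S)$ be a Coxeter system of any rank. We identify subsets of $S$ with induced subdiagrams. A finite subset is *wild* if its Coxeter form is not positive semidefinite, and *tame* otherwise. We call $W$ wild if $S$ has a wild subset.

A *cap* is a diagram $K$ with a *base vertex* $s$, isomorphic to one of the following (Bourbaki numbering).

| $(K,s)$ | weight |
|---|---|
| $(A_{2m-1},s_m)$, $m\ge1$ | $m$ |
| $(B_m,s_m)$ or $(D_{2m},s_{2m})$, $m\ge2$ | $m$ |
| $(B_n,s_1)$, $n\ge 2$, or $(D_n,s_1)$, $n\ge4$ | $2$ |
| $(E_7,s_7)$ | $3$ |

An *assembly* is a finite subset of $S$ partitioned into caps so that every edge between different caps joins their base vertices. Its weight is the sum of the weights of the caps. A single vertex is a cap of weight one, so every finite $J\subseteq S$ is an assembly of weight $|J|$.

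The *exceptional diagrams* are:

- the cycles with one label $4$ and all other labels $3$;
- the simply laced pentagon with one pendant vertex.

**Definition.** If $W$ is not wild, put $\kappa(W)=\infty$. Otherwise let $\kappa(W)$ be the least of the following numbers:

- the weights of the wild assemblies in $S$;
- $5$, if $S$ contains an exceptional diagram;
- $6$.

Assemblies of weight at most two are tame, so $\kappa(W)\ge3$.

**Theorem 1.1.** Fix $k$.

(a) Only finitely many isomorphism types of Bruhat intervals of length $k$ occur in all the Coxeter groups with $\kappa(W)>k$ taken together.

(b) Each Coxeter group with $\kappa(W)\le k$ has infinitely many isomorphism types of Bruhat intervals of length $k$.

The finiteness theorems of [D2] and [BG] are the case $\kappa(W)=\infty$.

**Corollary 1.2.** Every wild Coxeter group has infinitely many types of intervals of length six. Six is best possible: the simply laced trees with three leaves, including $E_{10}$, together have only finitely many types of length five.

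**Corollary 1.3.** A Coxeter group has arbitrarily large intervals of length three (crowns) if and only if its diagram contains one of the following:

- a wild subdiagram on three vertices;
- a cap of weight two with one further vertex, joined to its base by a label at least $5$.

In particular, crowns have uniformly bounded size in all simply laced Coxeter groups.

The next result refines the unboundedness statement in [BG, Theorem 1.3].

**Corollary 1.4.** For $k\ge3$ the following are equivalent:

1. $k<\kappa(W)$;
2. only finitely many Kazhdan–Lusztig polynomials $P_{u,v}$ of $W$ have $\ell(v)-\ell(u)=k$;
3. the coefficients of $q$ in these polynomials are bounded.

Section 3 proves Theorem 1.1(b). Section 4 extracts a periodic structure from any sufficiently large interval, and Section 5 classifies these structures in lengths at most five. We do not give explicit values for the bounds in part (a).

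## 2. Preliminaries

Until Section 6, all groups have finite rank. We use the geometric representation $V$, with form $(\cdot,\cdot)$, simple roots $\Pi$ and roots $\Phi$. Subscripts refer to standard parabolic subgroups. A subset $I\subseteq S$ is *spherical* if $W_I$ is finite, and then $w_I$ is its longest element. Only finitely many positive roots have height below a given bound.

Put $N(w)=\{\beta>0:w^{-1}\beta<0\}$. Any root that is a positive combination of elements of $N(w)$ lies in $N(w)$. We write $\le$ for Bruhat order and $\preceq$ for right weak order, so $x\preceq y$ means $N(x)\subseteq N(y)$. The *label* of a cover $y\lessdot ty$ is the reflection $t$. We use the lifting property on either side, often in the following form.

**(L)** If $s$ is a right ascent of both $x$ and $z$, or a right descent of both, then $x\le z$ if and only if $xs\le zs$.

We use these published results.

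**(F1)** [D1, D2] A subgroup $G$ generated by $n$ reflections has a canonical Coxeter system of rank at most $n$. Its roots are identified, with their signs and $G$-action, with $\Phi_G=\{\beta:t_\beta\in G\}$. Conjugate subgroups have isomorphic systems, and reflection subgroups of tame groups are tame. Positive roots whose Gram matrix is a Coxeter form are the simple roots of the subgroup that their reflections generate.

There is a map $\pi_G:W\to G$ with $\pi_G(gw)=g\pi_G(w)$ for $g\in G$, such that $\pi_G(w)$ has inversion set $N(w)\cap\Phi_G$. Thus Bruhat relations in $G$ lift to every coset $Gw$, and covers with labels in $G$ project to covers.

**(F2)** [D2, §2] The labels of a maximal chain of $[x,z]$ generate a subgroup $R(x,z)$ that is independent of the chain.

**(F3)** [BH1] A positive root $\alpha$ *dominates* a positive root $\beta$ if $w\alpha<0$ always implies $w\beta<0$. In that case $(\alpha,\beta)\ge1$. There are finitely many *small* roots, meaning positive roots that dominate no other. There are also finitely many *cone types*
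$$\operatorname{Cone}(x)=\{y:\ell(xy)=\ell(x)+\ell(y)\}.$$

**(F4)** [De; CM, Lemma 2.1] If no component of $J$ is spherical, the normalizer of $W_J$ is $W_J\times W_{J^\perp}$. Here $J^\perp$ consists of the generators outside $J$ that commute with $J$.

**(F5)** [Kr, Corollaries 5.8.7 and 6.3.10] An element is *essential* if it lies in no proper parabolic subgroup. If $W$ is irreducible and wild and $w$ is essential, then all positive powers of $w$ are essential, and $\langle w\rangle$ has finite index in the centralizer of $w$.

An element $h$ is *straight* if $\ell(h^n)=n\ell(h)$ for all $n\geq 0$.

If a root $\beta$ has infinite orbit under $\theta\in W$, the sign of $\theta^n\beta$ changes only finitely often. Call $\beta$ *forward* for $\theta$ if $\theta^n\beta>0>\theta^{-n}\beta$ for large $n$. Up to sign, these are Krammer's odd roots. The notion is compatible with conjugation and with taking positive powers.

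Every parabolic subgroup containing $\theta$ contains the reflections in its forward roots, because $W_J$ does not change the signs of roots outside $\Phi_J$. If $h$ is straight with support $J$, the roots in $N(h)$ are forward and their reflections generate $W_J$. Hence $W_J$ is the smallest parabolic subgroup containing $h$.

The chain property in part (b) of the next lemma is due to Takigiku [T]. We include a proof.

**Lemma 2.1.** Fix $u\in W$.

(a) If $y\preceq u$, $\alpha\in N(u)$ and $y\lessdot t_\alpha y$, then $t_\alpha y\preceq u$ and $y^{-1}\alpha$ is small.

(b) Let $x,z\preceq u$. If $x\le z$, some maximal chain of $[x,z]$ consists of elements $\preceq u$. Also, $x\le z$ if and only if $z^{-1}u\le x^{-1}u$.

(c) Read a reduced word for $w$ from the left, starting with $y=e$. On reading $s$, replace $y$ by $ys$ if $y\prec ys\preceq u$, and otherwise skip $s$. This *greedy algorithm with target $u$* returns the Bruhat maximum of $\{y\preceq u:y\le w\}$.

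*Proof.* (a) Put $t=t_\alpha$. A reduced word for $y$ is obtained by deleting one letter from a reduced word for $ty$. So each $\beta\in N(ty)\setminus(N(y)\cup\{\alpha\})$ has $t\beta\in N(y)$. Write $\beta=t\beta+c\alpha$. Applying $y^{-1}$ shows that $c>0$, so $\beta\in N(u)$.

Suppose $y^{-1}\alpha$ dominates another positive root $y^{-1}\beta$. Then $(\alpha,\beta)\ge1$, and applying $y^{-1}ty$ gives $y^{-1}t\beta<0$. If $\beta<0$, then $-\beta\in N(y)$. If $\beta>0$, then $t\beta\in N(y)$ by the previous paragraph. Either way, $N(u)$ contains $\alpha$ and a root $\gamma$ with $(\alpha,\gamma)\le-1$. Infinitely many roots are positive combinations of these two, a contradiction.

(b) Induct on $\ell(z)$. Let $s$ be a left descent of $z$, and hence of $u$. If $sx>x$, then $sx\le z$, and $sx\preceq u$ by (a). Begin the chain with $x\lessdot sx$ and replace $x$ by $sx$. We may thus assume $sx<x$. Apply induction to $sx,sz\preceq su$ and multiply the resulting chain by $s$.

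The map $y\mapsto y^{-1}u$ reverses such a chain. For the converse implication, apply this with $u^{-1}$ in place of $u$.

(c) Induct on $\ell(w)$, with first letter $s$. If $su>u$, every candidate $y$ has $sy>y$, so $y\le sw$. If $su<u$, then by (a) and lifting every candidate lies below a candidate with left descent $s$. Apply induction to $sw$ and $su$. ∎

## 3. Constructing large intervals

Call $W$ *Lorentzian* if its form has signature $(|S|-1,1)$. The root at position $i$ of a reduced word $s_1s_2\cdots$ is $s_1\cdots s_{i-1}\alpha_{s_i}$.

**Lemma 3.1.** Let $W$ be Lorentzian, and let $g$ be straight with support $S$. Let $x$ commute with $g$ and satisfy $\ell(xg^n)=\ell(x)+n\ell(g)$ for $n\ge0$. Suppose a reduced word for $x$ is obtained from one for $g$ by deleting positions whose roots span a space of dimension at least three. Then the number of coatoms of $[xg^n,g^{n+1}]$ tends to infinity.

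*Proof.* Repeat the word for $g$ periodically in both directions. Extend its roots to a sequence $(\beta_i)_{i\in\mathbb Z}$ by $\beta_{i+\ell(g)}=g\beta_i$. These roots are forward and pairwise nonproportional, and they span $V$.

As an isometry of hyperbolic space, $g$ is not elliptic, since $g^n\beta_i$ is unbounded. If $g$ were parabolic with fixed null vector $v$, then $g^n\beta_i/n^2$ would tend to $c(\beta_i,v)v$ as $n\to\pm\infty$, for a constant $c\ne0$. As $\beta_i$ is forward, this limit would vanish for every $i$, which is impossible.

So $g$ is hyperbolic. Write $V=\mathbb Rv_+\oplus\mathbb Rv_-\oplus E$, where $gv_\pm=\lambda^{\pm1}v_\pm$, $\lambda>1$, and $g$ acts orthogonally on the Euclidean space $E$. Write
$$\beta_i=a_iv_++b_iv_-+\epsilon_i.$$
We have $a_i\neq0$, since $g^n\beta_i$ is unbounded as $n\to+\infty$. The vector $a_iv_+=\lim\lambda^{-n}g^n\beta_i$ is a nonnegative combination of simple roots, so all $a_i$ have the same sign. The same argument applies to the $b_i$. We may assume $a_i,b_i>0$.

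A *window* is a block of $n+1$ consecutive copies of the word. Call $i$ *free* if some window containing $i$ has a reduced subword for $xg^n$ that avoids $i$. Every larger window then has the same property. Freeness is periodic, and the deleted positions in the hypothesis are free. Hence the periodic function $|\epsilon_i|^2/(a_ib_i)$ has a positive maximum $\mu$ on the free positions. Let $i$ attain it.

We claim that deleting $i$ from any window leaves a reduced word. Otherwise, take a large window and a minimal nonreduced factor $s_jys_{j'}$ of the shortened word. Then $j<i<j'$, and $s_jy=ys_{j'}$, with both words reduced. Deleting $j$ or $j'$ as well does not change the Demazure product. That product determines which elements occur as reduced subwords [KM, §3]. So $j$ and $j'$ are free.

Also $t_{\beta_i}\beta_{j'}=-\beta_j$, so $\beta_j+\beta_{j'}\in\mathbb R\beta_i$. But $\beta_j$ and $\beta_{j'}$ are nonproportional vectors in the round cone
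$$\{a,b\ge0,\ |\epsilon|^2\le\mu ab\}.$$
Their sum lies in its interior, while $\beta_i$ lies on its boundary. This proves the claim.

Each translate of $i$ that is far enough from the ends of a window therefore gives a coatom, and these coatoms are distinct. ∎

### 3.1. Assemblies

The caps are the marked diagrams of Hermitian symmetric spaces of tube type. We use their classical systems of orthogonal roots. In standard coordinates, and up to normalization, take the following roots $\gamma$ and subsets $L\subseteq K\setminus s$.

| cap | roots $\gamma$ | $L$ |
|---|---|---|
| $(A_{2m-1},s_m)$ | $e_i-e_{2m+1-i}$, $i\le m$ | $\varnothing$ |
| $(B_m,s_m)$ | $e_1,\dots,e_m$ | $\varnothing$ |
| $(D_{2m},s_{2m})$ | $e_{2i-1}+e_{2i}$, $i\le m$ | $\{s_1,s_3,\dots,s_{2m-1}\}$ |
| $(B_n,s_1)$, $(D_n,s_1)$ | $e_1\pm e_2$ | $\{s_3,\dots,s_n\}$ |
| $(E_7,s_7)$ | $\alpha_7$ and the highest roots of $D_6$ and $E_7$ | $D_4$ |

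The table gives the following facts.

- The roots $\gamma$ are positive and mutually orthogonal, and their number is the weight. They lie in $W_{K\setminus s}\alpha_s$, and their sum $\omega$ is orthogonal to $\Pi_{K\setminus s}$.
- The product of their reflections is $w_Kw_L=\nu x$. Here $\nu=w_Kw_{K\setminus s}$ and $x=w_{K\setminus s}w_L$ commute, $x^2=e$, and $\nu$ permutes $\Pi_{K\setminus s}$.
- The number $\ell(\nu)-\ell(x)=\ell(w_K)-2\ell(w_{K\setminus s})+\ell(w_L)$ is the weight.

Take a wild assembly and pass to a minimal wild union $K_1\cup\dots\cup K_m$ of its caps. Let $k$ be its weight and $I$ its set of non-base vertices. The space $V_I$ is positive definite. Its orthogonal complement in the span of the assembly has basis $\omega_1,\dots,\omega_m$.

The Gram matrix of this basis is not positive semidefinite, but all its proper principal submatrices are. So it is indecomposable, has size $m\geq2$, and has exactly one negative eigenvalue. It is nondegenerate, since a radical vector would be complementary to a positive semidefinite coordinate hyperplane.

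Let $R$ be generated by the reflections in all $k$ roots $\gamma$. Two such roots from different caps have the same inner product as the corresponding base roots. By (F1), they are the simple roots of $R$. They are linearly independent, and their span is the orthogonal sum of $\langle\omega_1,\dots,\omega_m\rangle$ and a subspace of $V_I$. So $R$ is irreducible and Lorentzian, and $k\geq 3$.

Put $g=\nu_1\cdots\nu_m$ and $x=x_1\cdots x_m$. Then $g\Pi_I=\Pi_I$, $x\in W_I$, $x^2=e$ and $xg=gx$. The element $c=gx$ is a Coxeter element of $R$, so it is straight in $R$ by Speyer's theorem [S].

Apply Lemma 3.1 in $R$ to the pair $(c,e)$. By (F1), the intervals $[c^n,c^{n+1}]$ of $W$ have sizes tending to infinity. For odd $n$, their length is
$$\ell(g^{n+1})-\ell(xg^n)=\ell(g^{n+1})-\ell(g^n)-\ell(x)\le\ell(g)-\ell(x)\le k.$$

### 3.2. Cycles

Consider a cycle $c,a,p_1,\dots,p_m,b$ with $m\ge1$. There are two cases.

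- The edge $ca$ has label $4$ and the others have label $3$. Put $\mu=1+\sqrt2$.
- The diagram is simply laced, with a pendant vertex $d$ attached to $c$. Put $\mu=2$.

Both diagrams are wild and become spherical on deleting $c$, so they are Lorentzian.

Let $I=\{p_1,\dots,p_m\}$, and let $x$ be the reflection in the highest root of $I$. Then $t=abxba$ is the reflection in the highest root of $I\cup\{a,b\}$, and $\ell(t)=\ell(x)+4$. Put $g=tc$ in the first case and $g=tcd$ in the second. Each of $t,c,d$ fixes $\Pi_I$ pointwise.

We check that $g$ is straight. Let $f$ be the linear functional equal to $0$ on $\Pi_I$ and to $1$ on the other simple roots. For a product $w$ of the factors $t,c,d$, put
$$f_s=f(w\alpha_s),\qquad P=f_a+f_b,\qquad Q=f_c+\mu P.$$
We claim that, for $w=g^n$,
$$f_a,f_b>0,\qquad Q\ge P,\qquad f_d+Q>0.$$
In the first case, ignore everything involving $d$. The inequalities hold for $n=0$.

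Modulo $V_I$, each root in $N(t)$ is $\alpha_a$, $\alpha_b$ or $\alpha_a+\alpha_b$. So right multiplication by $t$ is length additive. It changes $(f_a,f_b,f_c,f_d)$ to $(f_a-P,f_b-P,Q,f_d)$. Then $c$ is an ascent, and multiplying by it gives
$$(f_a-P+(\mu-1)Q,\ f_b-P+Q,\ -Q,\ f_d+Q).$$
Then $d$ is an ascent, and it changes the last two entries to $(f_d,-f_d-Q)$.

The values $f_a,f_b$ have not decreased. The new values satisfy $P'=\mu Q-P\ge Q$ and $Q'\ge\mu P'-Q\ge P'$, and also $f_d'+Q'=\mu P'-Q>0$. This proves the claim and shows that $g$ is straight.

The first occurrences of $a,b,c$ in the word for $g$ have independent roots and are omitted from $x$. Lemma 3.1 gives arbitrarily large intervals of length $5$ in the first case and $6$ in the second. Exceptional cycles with three vertices are covered by §3.1.

### 3.3. The pentagon with a pendant vertex

Write the diagram as $I\cup\{s,s'\}$. Here $I=\{1,2,3,4\}$ has type $D_4$ with center $2$, and $1,s,s',3$ is a path. It is wild and becomes spherical on deleting $2$, so it is Lorentzian. Put
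$$\nu=s\,123421\,s,\qquad \nu'=s'\,321423\,s',\qquad g=\nu\nu'.$$

Both $\nu$ and $\nu'$ permute $\Pi_I$. Modulo $V_I$, every root in $N(\nu)$ equals $\alpha_s$, and $\nu$ acts by $\alpha_s\mapsto-\alpha_s$ and $\alpha_{s'}\mapsto\alpha_{s'}+3\alpha_s$. The symmetric statements hold for $\nu'$.

Use the notation $f_s$ of §3.2. If $f_s>0$ and $f_s+f_{s'}>0$, then multiplication by $\nu$ is length additive and gives the same inequalities with $s$ and $s'$ exchanged. So $g$ is straight.

The subword $x=(123421)(32423)=w_Is_2$ has length $11$. It commutes with $g$, since $g$ permutes $\Pi_I$ and so fixes $\alpha_2$. The omitted positions include both occurrences of $s$ and the first $s'$, whose roots are independent. Lemma 3.1 gives arbitrarily large intervals of length $16-11=5$.

### 3.4. Proof of Theorem 1.1(b)

Every wild diagram contains a minimal one. The minimal wild diagrams are the hyperbolic diagrams classified in [H, §§6.8–6.9]. Those of rank at most six are assemblies of weight at most six. The fourteen of larger rank have the following forms:

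- a simply laced cycle with a pendant vertex, treated in §3.2;
- $\tilde B_n$ or $\tilde D_n$ extended at a leaf of a fork, which is an assembly of weight $2+1+1+1$;
- $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$ extended at the affine vertex. This is a cap $A_5$, $D_6$ or $E_7$ with a path of three further vertices attached to its base, and has weight six.

Together with §§3.1–3.3, this gives arbitrarily large intervals of length at most $\kappa(W)$ in every wild $W$. Every element of an infinite Coxeter group has an upper cover, so these intervals can be enlarged to have any given length $k\ge\kappa(W)$. ∎

## 4. From a large interval to a straight element

For spherical $I$, define
$$\operatorname{cost}_I(g)=\ell(g)-\max\{\ell(x):x\in W_I,\ x\le g\}.$$

**Proposition 4.1.** For every $k$ there is a number $M_k$ with the following property. Suppose that all labels in the diagram of $W$ are at most $6$, and that some interval of length at most $k$ has more than $M_k$ coatoms. Then there are a connected wild $J\subseteq S$, a spherical $I\subseteq J$, and a straight $g$ with support $J$, such that $g\Pi_I=\Pi_I$ and $\operatorname{cost}_I(g)\le k$.

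A finite dihedral reflection subgroup is conjugate into a standard parabolic subgroup of rank two. So, under the hypothesis on labels, the reflection subgroups of rank at most $k+1$ belong to a finite list of Coxeter systems that does not depend on $W$. This is the source of uniformity.

### 4.1. Corridors

A *corridor* consists of $\theta\in W$ and elements $x_0,\dots,x_n$ such that:

- $x_0\prec\dots\prec x_n$ and $\theta x_0\prec\dots\prec\theta x_n$ are saturated chains with a common upper bound in weak order;
- $x_0\le\theta x_0$.

Its *width* is $r=\ell(\theta x_0)-\ell(x_0)$, and its *group* is $R=R(x_0,\theta x_0)$. Thus $\theta\in R$, and $R$ has rank at most $r$. A step $x_{j-1}\lessdot x_j$ is *marked* if its label lies in $R$.

For a $\theta$-stable set $O$ of roots, put
$$d_O(w)=|N(\theta w)\cap O|-|N(w)\cap O|.$$

**Lemma 4.2.**

(a) For all $j$, we have $x_j\le\theta x_j$, $R(x_j,\theta x_j)=R$ and $d_O(x_j)=d_O(x_0)$.

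(b) Let $G\supseteq R$ be a reflection subgroup. Applying $\pi_G$ and deleting repetitions gives a corridor in $G$ with the same $\theta$, width, group and number of marked steps.

(c) Let $R_1$ be an irreducible factor of $R$, and let $\theta_1$ be the component of $\theta$ in it. Then $\theta_1$ and $x_0,\dots,x_n$ form a corridor with group $R_1$ and width at most $r$.

*Proof.* (a) The inequality follows from (L). A step adds a root $\beta$ to $N(x_j)$ and the root $\theta\beta$ to $N(\theta x_j)$, so $d_O$ is constant.

It remains to show that $R(x,z)=R(xs,zs)$ when $x\le z$ have a common right ascent $s$. If $s$ is an ascent of every element of $[x,z]$, multiply a maximal chain by $s$. Otherwise $xs\le z$ by lifting. The two groups are then obtained from $R(xs,z)$ by adjoining $xsx^{-1}$ and $zsz^{-1}$, respectively. These reflections are conjugate by $z(xs)^{-1}\in R(xs,z)$.

(b) This follows from (F1) and (F2), since $\pi_G$ preserves weak order.

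(c) Write $R=R_1\times R_2$, and let $u$ be the common upper bound. Choose a maximal chain of $[x_j,\theta x_j]$ as in Lemma 2.1(b).

Suppose it contains $y\lessdot t_2y\lessdot t_1t_2y$ with $t_i\in R_i$. The two roots are orthogonal, so $y\lessdot t_1y\lessdot t_1t_2y$. Also $t_1y\preceq u$ by Lemma 2.1(a). We can therefore move all labels in $R_1$ to the beginning. This gives $x_j\le\theta_1x_j\preceq u$ and $R(x_j,\theta_1x_j)=R_1$.

A cover with label in $R_1$ increases $|N(y)\cap\Phi_{R_1}|$ by one, and a cover with label in $R_2$ leaves it unchanged. So $\ell(\theta_1x_j)-\ell(x_j)=d_{\Phi_{R_1}}(x_j)$, which is independent of $j$. Hence the $\theta_1x_j$ form a saturated weak chain. ∎

**Lemma 4.3.** Given $k$ and $C$, there is $M$ with the following property. If all labels are at most $6$ and an interval of length at most $k$ has more than $M$ coatoms, then there is a corridor of width at most $k$ with irreducible wild group and more than $C$ marked steps.

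*Proof.* Let $[u,v]$ be the interval, and fix a reduced word $v=s_1\cdots s_n$. Run the greedy algorithm with target $u$, and let $z_j$ be its value after $j$ letters. Run its mirror image from the right, and write its value on $s_{j+1}\cdots s_n$ as $x_j^{-1}u$.

Suppose a reduced subword for $u$ has product $y$ on the first $j$ positions. Lemma 2.1(b,c) gives
$$x_j\le y\le z_j. \tag{4.1}$$

Each algorithm skips at most $k$ letters. The positions skipped by neither form at most $2k+1$ runs. On each run, $\theta=z_jx_j^{-1}$ and $\eta=x_j(s_1\cdots s_j)^{-1}$ are constant, and we obtain a corridor of width at most $k$.

Coatoms correspond to certain positions $i$, by deletion of $s_i$. For such an $i$, some reduced subword for $u$ avoids $i$. So $x_i\le z_{i-1}$ by (4.1). If $i$ lies in a run, then $x_{i-1}\lessdot x_i\le z_{i-1}$, and step $i$ is marked. Its label $t_i$ satisfies $\eta^{-1}t_i\eta\,v\lessdot v$.

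For some run and some irreducible factor $R_1$ of its group, at least $(M-2k)/(k(2k+1))$ of these labels lie in $R_1$. By (F1), an element of $\eta^{-1}R_1\eta$ has at least this many lower covers in that group.

In a fixed finite or affine group the number of lower covers is bounded. The affine case is [BG, Proposition 2.2]. There are only finitely many possible systems $R_1$, so $R_1$ is wild when $M$ is large. Apply Lemma 4.2(c). ∎

### 4.2. Repeating part of a corridor

**Lemma 4.4.** For each Coxeter system $G$ and each $k$, there is $C$ with the following property. Suppose a corridor in $G$ has width at most $k$, irreducible wild group $R$, and more than $C$ marked steps. Then there are a term $x$ of the corridor and an integer $a\ge1$ such that
$$\theta^nx\le\theta^{n+1}x,\qquad d_O(\theta^nx)=d_O(x)$$
for all multiples $n\ge0$ of $a$ and all $\theta$-stable $O$. If $R=G$, then $R$ is generated by reflections in forward roots of $\theta$.

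*Proof.* By Lemma 2.1, $x_j^{-1}\theta x_j$ is a product of at most $k$ reflections in small roots. By (F3), there are therefore only finitely many possible triples
$$\bigl(x_j^{-1}\theta x_j,\ \operatorname{Cone}(x_j),\ \operatorname{Cone}(\theta x_j)\bigr).$$
For large $C$, the triples agree at two indices $p<q$ separated by a marked step.

Put $x=x_p$, $h=x_p^{-1}x_q$ and $g=x^{-1}\theta x$. Then $gh=hg$. For $h\in\operatorname{Cone}(w)$, the cone type of $wh$ depends only on $h$ and $\operatorname{Cone}(w)$. So the products $xh^n$ and $\theta xh^n$ are length additive and have the cone types of $x$ and $\theta x$. In particular, $h$ is straight.

If $u$ is the common upper bound of the corridor, it follows that $xh^n$ and $\theta xh^n$ are both $\preceq xh^nx^{-1}u$. Thus following any reduced word for $h^n$ from $x$ gives a corridor with the same $\theta$ and $R$.

Let $J$ be the support of $h$. The component of $h$ in each irreducible factor of $W_J$ is straight and nontrivial, so these factors are infinite. Since $g$ commutes with $h$, it normalizes $W_J$. By (F4), $g\in W_{J\cup J^\perp}$. Parabolic cosets are convex in Bruhat order, so $x^{-1}Rx\subseteq W_{J\cup J^\perp}$.

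The marked step gives $\beta\in N(h)$ with $t_\beta\in x^{-1}Rx$. As $R$ is irreducible, $x^{-1}Rx$ lies in $W_{J_1}$ for one component $J_1$ of $J$. This component is wild by (F1).

Replace $h$ by its component in $W_{J_1}$. It is still straight and commutes with $g$, we still have $\beta\in N(h)$, and its powers still give corridors. It is essential in $W_{J_1}$. By (F5),
$$g^a=h^b\quad\text{for some }a\ge1,\ b\in\mathbb Z.$$

We show that $b>0$. For each $n$, Lemma 2.1 gives a chain
$$xh^n\lessdot xh^nt_1\lessdot\dots\lessdot xh^nt_1\cdots t_r=xh^ng,$$
where $t_i$ is the reflection in a small root $\alpha_i$. Fix a tuple $(t_i)$ that occurs for infinitely many $n$, and put $\gamma_i=t_1\cdots t_{i-1}\alpha_i$. For these $n$ we have $xh^n\gamma_i>0$.

The $t_{\gamma_i}$ generate $h^{-n}x^{-1}Rxh^n$. This group contains the reflection in the forward root $h^{-n}\beta$, so no positive power of $h$ centralizes it. Hence some $\gamma_i$ has infinite $h$-orbit. For every such $i$, the root $h^n\gamma_i$ is positive for all large $n$.

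Put $\delta(w)=\sum_{\alpha\in N(w)}\alpha$. Then $\delta(ww')=\delta(w)+w\delta(w')$. In particular $t_i\delta(t_i)=-\delta(t_i)$, so $\delta(t_i)=c_i\alpha_i$ with $c_i>0$. Therefore
$$\delta(xh^{n+b})-\delta(xh^n)=xh^n\delta(g^a)=\sum_{m=0}^{a-1}\sum_{i=1}^r c_i\,xg^mh^n\gamma_i.$$
Terms with a finite orbit stay bounded, and the other terms have heights tending to $+\infty$. If $b\le0$, however, the left side has nonpositive height for large $n$. So $b>0$.

Now $\theta^{am}x=xh^{bm}$, and Lemma 4.2(a) gives the two displayed assertions of the lemma. If $R=G$, then $h$ has full support. The roots $xN(h)$ are forward for $\theta$, and their reflections generate $R$. ∎

### 4.3. Proof of Proposition 4.1

Choose $C$ valid in Lemma 4.4 for every system in our finite list of rank at most $k+1$. Choose $M_k$ by Lemma 4.3. We obtain a corridor of width $r\le k$ with irreducible wild group $R$ and more than $C$ marked steps.

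Apply Lemma 4.4 to its projection to $R$. The smallest parabolic subgroup $P$ of $W$ containing $\theta$ then contains $R$. So $P$ is irreducible and wild. Its Coxeter system is isomorphic to that of a standard parabolic subgroup. By Lemma 4.2(b), we may replace $W$ by $P$ and assume that $\theta$ is essential.

Lemma 4.4 and (F1) also give a term $y$ of the corridor with $\theta^ny\le\theta^{n+1}y$ for all sufficiently divisible $n\geq 0$.

**Step 1. These intervals have length $r$ for all large, sufficiently divisible $n$.**

Their length is $\sum_Od_O(\theta^ny)$, summed over the $\theta$-orbits of roots. Only orbits containing a root whose wall separates $y$ from $\theta y$ can contribute, and there are finitely many of them. Since $\sum_Od_O(y)=r$, it suffices to prove $d_O(\theta^ny)=d_O(y)$ for each such orbit.

If $O$ is finite, this holds whenever $\theta^n$ fixes $O$ pointwise.

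Suppose $O$ is infinite. Then $d_O(\theta^ny)$ is a signed count of the positive roots among the $\theta^n\gamma$, where $\gamma$ runs over the finitely many roots in $O$ separating $y$ from $\theta y$. So it is constant for large $n$. Choose $\beta\in O$ and put $G=\langle R,t_\beta\rangle$. This group has rank at most $k+1$, and $O\subseteq\Phi_G$. Thus $d_O$ can be computed after projecting to $G$.

The eventual value of $d_O(\theta^nw)$ does not depend on $w$. Indeed, it is zero if $\theta^m\beta<0$ for large $m$. Otherwise it is the signed number of sign changes in the sequence $(w^{-1}\theta^m\beta)_{m\in\mathbb Z}$, which is one if $\beta$ is forward and zero if not. Lemma 4.4 in $G$ shows that this eventual value equals the constant value of $d_O$ on the corridor. This proves Step 1.

**Step 2. A normal form for $\theta$.**

Let $\Phi_0$ be the set of roots with finite $\theta$-orbit. Some power $\theta^d$, with $d\ge1$, fixes its span pointwise. By (F5), $\langle\theta^d\rangle$ is a central subgroup of finite index in the centralizer of $\theta^d$. Each of its cosets there contains at most one involution. So $\Phi_0$ is finite. It is closed under its own reflections, so it is the root system of a finite reflection subgroup $F$ normalized by $\theta$.

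We now follow the axis argument of Marquis [M, §4]. The fixed set of $F$ in the Davis complex is nonempty, closed, convex and $\theta$-stable. Hence it contains an axis $\Lambda$ of $\theta$. A wall either contains $\Lambda$ or meets it in at most one point; see [M, §2.4]. The finitely many walls containing $\Lambda$ are permuted by $\theta$, so they are exactly the walls of $F$.

Choose $p\in\Lambda$ on no other wall, and a chamber $y_0$ containing $p$. Then $F=y_0W_Iy_0^{-1}$ for a spherical $I$. Write
$$y_0^{-1}\theta y_0=fg,\qquad f\in W_I,\quad g\Pi_I=\Pi_I.$$
No wall of $F$ separates the chambers $y_0$ and $y_0g^n$. So $\ell(g^n)$ counts the walls separating $p$ from $\theta^np$. This count is additive along $\Lambda$, so $g$ is straight. As $W_I$ is finite, some positive power of $g$ equals the same power of $fg$. By (F5), $g$ has full support.

**Step 3. The cost is at most $r$.**

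Choose $b,y'\in Fy_0$ with $\pi_F(b)=e$ and $\pi_F(y')=\pi_F(y)$. Minimal galleries from $y$ to $y'$ and from $e$ to $b$ cross only walls of roots $\beta\notin\Phi_0$. For large $n$, the roots $\theta^n\beta$ and $\theta^{n+1}\beta$ have the same sign, as do $\theta^{-n}\beta$ and $\theta^{-n-1}\beta$. This remains true after applying any fixed element of $W$.

Start with an interval from Step 1. Apply (L) on the right along the first gallery, and then on the left along the second. We obtain
$$b^{-1}\theta^ny'\le b^{-1}\theta^{n+1}y',$$
still with length difference $r$.

These elements have the forms $f_1g^n$ and $f_2g^{n+1}$, with $f_i\in W_I$, and both products are length additive. By (L), $f_1\le f_2g$. The subword property gives a length additive factorization $f_1=f'x$ with $f'\le f_2$ and $x\le g$. Then $x\in W_I$, and
$$\ell(g)-\ell(x)\le\ell(f_2g)-\ell(f_1)=r.\qquad∎$$

## 5. Straight elements of small cost

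**Proposition 5.1.** Let $S$ be connected and wild. Let $I$ be spherical, and let $g$ be straight with support $S$ and $g\Pi_I=\Pi_I$. If $r=\operatorname{cost}_I(g)\le5$, then $\kappa(W)\le r$.

By Lemma 2.1(c), $\operatorname{cost}_I(g)$ is the number of letters skipped by the greedy algorithm with target $w_I$.

### 5.1. Elementary moves

For a connected spherical $K$ and $s\in K$, put $\nu(K,s)=w_{K\setminus s}w_K$ and $s'=w_Ksw_K$. The element $\nu(K,s)$ has support $K$. Write $c(K,s)=\operatorname{cost}_{K\setminus s}(\nu(K,s))$, which is at least one.

**Lemma 5.2.**

(a) If $c(K,s)=1$, then $K$ has type $A$ and $s$ is an end vertex.

(b) If $s'=s$ and $c(K,s)\le4$, then either $(K,s)$ is a cap of weight at most $c(K,s)$, or $K=G_2$ and $c(K,s)=4$.

*Proof.* Put $\nu=\nu(K,s)$. We use three observations.

1. The cost is at least the number of occurrences of $s$ in any reduced word for $\nu$. It is larger if deleting them leaves a nonreduced word.
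2. The cost is at least $\ell(w_K)-2\ell(w_{K\setminus s})$.
3. If $s\in K'\subseteq K$ with $K'$ connected, then $c(K',s)\le c(K,s)$. This follows from the greedy algorithm, since $\nu(K',s)\preceq\nu$.

For a cap, choose root lengths so that the fundamental weight $\varpi$ of $s$ is minuscule. Then $\nu\varpi=-\varpi$, and each letter of a reduced word for $\nu$ subtracts one simple root. The coefficient of $\alpha_s$ in $2\varpi$ is the weight of the cap. By (1), the cost is at least that weight.

By (2), the cost is at least five in types $F_4$, $H_3$ and $H_4$. In type $I_2(m)$ it is $m-2$. In types $A,B,D,E$, every pair other than those in (a) contains a cap of weight two based at $s$. This proves (a).

For $(B_n,s_2)$ with $n\ge3$, and for $(D_n,s_2)$, there is a reduced word
$$\nu=s_2zs_2\,s_1\,s_2zs_2.$$
Here $z=s_3\cdots s_n\cdots s_3$ in type $B$, and $z=s_3\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_3$ in type $D$. Since $zs_1z$ is not reduced, the cost is at least five. By (3), the same holds at every non-leaf vertex in types $B,D,E$.

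For $(E_6,s_2)$, $(E_7,s_1)$ and $(E_8,s_8)$, the element $\nu$ is the reflection in the highest root. A saturated chain in the root poset, starting from a simple root other than $\alpha_s$, gives a palindromic reduced word with four occurrences of $s$. Deleting them leaves words of lengths $17,29,53$ for reflections in $A_5,D_6,E_7$. Reflections in those groups have lengths at most $9,17,33$. So these three costs are at least five. By (3), so are the costs of $(E_7,s_2)$, $(E_8,s_2)$ and $(E_8,s_1)$.

The remaining pairs with $s'=s$ are the caps and $G_2$. ∎

### 5.2. A counting inequality

Let $g$ and $I$ be as in Proposition 5.1. By Deodhar's factorization theorem [De, Proposition 5.5] (see also [BH2]), there is a length additive factorization
$$g=\nu_1\cdots\nu_p,\qquad \nu_j=\nu(K_j,s_j),$$
with the following properties. There are subsets $I=I_0,I_1,\dots,I_p=I$. The vertex $s_j$ is not in $I_{j-1}$, and $K_j$ is its component in the spherical set $I_{j-1}\cup\{s_j\}$. Finally,
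$$I_j=(I_{j-1}\cup\{s_j\})\setminus\{s_j'\},\qquad \nu_j^{-1}\Pi_{I_{j-1}}=\Pi_{I_j}.$$

Call the vertices outside $I_j$ *holes*. Move $j$ *fills* $s_j$ and *vacates* $s_j'$. It is *fixed* if $s_j=s_j'$.

Place a token on each vertex of $I$, and transport the tokens by the maps $\nu_j^{-1}$. The tokens on one component form a *piece*. Move $j$ *touches* the pieces in $K_j$ and leaves the others in place.

There are at least two holes, since $W$ is infinite. Since $g$ has full support, every initial hole is filled and every piece is touched at some time. Also
$$s_{j+1}\ne s_j'\qquad(j\text{ modulo }p), \tag{5.1}$$
since otherwise $\nu_{j+1}=\nu_j^{-1}$, contradicting straightness.

Let $T$ be the number of *repeat touches*: the sum, over all pieces, of the number of touches minus one.

**Lemma 5.3.** We have $r\ge\sum_jc(K_j,s_j)+T$.

*Proof.* We first prove a claim, modeled on Knop's algorithm for multiplicity-free spaces [Kn]. Let $A$ be spherical and let $y^{-1}\Pi_A\subseteq\Pi$. If $x$ is the maximum of $W_A$ below $y$, then $x^{-1}w_A=w_{A'}$ for some $A'$ with $y\Pi_{A'}\subseteq\Pi_A$. Moreover, $y\Pi_{A'}$ is orthogonal to $\alpha_s$ for each left descent $s$ of $y$.

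Induct on $\ell(y)$. Let $s$ be a left descent, so $s\notin A$. Let $D\subseteq A$ consist of the generators commuting with $s$, and put $d=w_Dw_A$. Every root in $N(sd)$ lies in $\mathbb R_{>0}\alpha_s+V_A$. Its image under $y^{-1}$ has a negative coefficient outside $y^{-1}\Pi_A$. Hence $y=sd\,y'$ is length additive for some $y'$.

The greedy algorithm skips $s$ and takes all of $d$. Its remaining target is $d^{-1}w_A=w_{D'}$, where $\Pi_{D'}=(sd)^{-1}\Pi_D$. Induction applied to $y'$ and $D'$ proves the claim.

Now run the algorithm on $g$ with target $w_I$. By the claim, its remaining target after move $j$ is $w_{A_j}$ for some $A_j\subseteq I_j$. Call the tokens outside $A_j$ *dead*. Dead tokens stay dead, and move $j$ kills every token adjacent to $s_j$. So each previously touched piece contains a dead token.

The algorithm skips $\operatorname{cost}_{A_{j-1}}(\nu_j)$ letters during move $j$. The maximum of $W_{A_{j-1}}$ below $\nu_j$ lies below the maximum of $W_{K_j\setminus s_j}$ below $\nu_j$. The latter involves every generator of $K_j\setminus s_j$, and the former involves no dead one. So this cost is at least $c(K_j,s_j)$ plus the number of dead tokens in $K_j\setminus s_j$. Sum over $j$. ∎

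### 5.3. Proof of Proposition 5.1

**Case 1: all moves are fixed.** Then $I_j=I$ throughout. Each hole $s$ has a spherical component $K_s$ in $I\cup\{s\}$, and these sets cover $S$. As there are at least two holes, $c(K_s,s)\le4$.

Suppose first that the $K_s$ are disjoint. Edges between them join holes. If one is $G_2$, Lemmas 5.2 and 5.3 leave room for only one further vertex, so $|S|=3\le r$. Otherwise they are all caps, and $S$ is an assembly of weight at most $r$.

Suppose instead that $K_a$ and $K_b$ share a component $C$ of $I$. Each shared component causes a repeat touch, and both moves have cost at least two. So $r=5$, the only holes are $a$ and $b$, both $K_a$ and $K_b$ are caps of weight two, and $C$ is their only shared component.

If $|C|\le3$, the list of weight-two caps gives $|I|\le3$, so $|S|\le5$. Otherwise $I=C$ has type $B_n$ or $D_n$ with $n\ge4$. Each of $a,b$ is joined by a simple edge to a single vertex $v\in C$ for which $(C,v)$ is a cap of weight two.

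If they are joined to the same vertex, then $S=C\cup\{a\}\cup\{b\}$ is an assembly of weight four. If not, $C=D_4$ and they are joined to different leaves. They must then be adjacent, since otherwise $S=E_6$. If the label of $ab$ is $3$, then $S$ is the exceptional pentagon with a pendant vertex. If it is larger, the pentagon itself is wild. In all cases $\kappa(W)\le5$.

**Case 2: some move is not fixed.** The first such move vacates a vertex of $I$, which must later be filled. A piece left adjacent to that vertex is touched again, at the latest when the vertex is filled. So $T\ge1$ and $\sum_jc(K_j,s_j)\le4$.

Every initial hole must also be filled, so $p\ge|S\setminus I|+1$. Hence $p=3$ or $p=4$.

*Suppose $p=3$.* There are two holes $a,b$. Say the first move fills $a$ and vacates $c$. By (5.1), the second fills $b$ and vacates $a$, and the third fills $c$ and vacates $b$. The vertices $a,b,c$ are distinct. The sets $K_1,K_2,K_3$ are components of $S\setminus b$, $S\setminus c$ and $S\setminus a$.

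At least two moves have cost one. By symmetry and Lemma 5.2(a), assume that $K_1$ is a simply laced path from $a$ to $c$, and $K_2$ is one from $a$ to $b$. Connectedness gives $K_1\setminus c=K_2\setminus b$ and $S=K_1\cup K_2$. So $b$ and $c$ are both attached to the last vertex $d$ of the common path.

They are adjacent, since otherwise $S$ has finite type $D$ or $A_3$. If $d\ne a$, then $K_3$ contains the triangle $b,c,d$, which is impossible. Hence $|S|=3\le r$.

*Suppose $p=4$.* Then $r=5$, $T=1$, and all moves have cost one. By Lemma 5.2(a), each move is either a single generator touching nothing, or a *slide* of one piece by one step along a path.

No piece slides exactly once. Its initial and final positions would be distinct components of $I$ with connected union. As $T=1$, there is exactly one piece, and it slides out and back. By (5.1), the factors of $g$ in cyclic order are
$$\nu,\ a,\ \nu^{-1},\ b.$$
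Here $\nu=\nu(K,s)$ for a simply laced path $K$ with ends $s\neq s'$, and $a,b$ are generators outside $K$.

Within $K$, the vertex $a$ can be adjacent only to $s'$, and $b$ only to $s$. Both adjacencies occur, since otherwise $\nu$ and $\nu^{-1}$ would cancel in a power of $g$. So $S=K\cup\{a,b\}$ is a path or a cycle, and only $s'a$, $ab$ and $bs$ can have labels greater than $3$.

We are done if $S$ has a wild subset with at most five vertices. Otherwise $|S|\ge6$. All labels are then at most $4$, because a connected five-vertex diagram with a larger label is wild. If $S$ were a path, it would have type $A$, $B$ or $\tilde C$. So $S$ is a cycle, and it has a label $4$ because it is wild.

If there were two such labels, extend the path $s',a,b,s$ by one vertex. This gives a five-vertex path with two labels $4$ that are not both on end edges, which is wild. So there is exactly one label $4$, and $S$ is exceptional. ∎

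## 6. Conclusion of the proofs

**Proof of Theorem 1.1(a).** Intervals of length at most two are chains or diamonds, so let $k\ge3$. An interval of length $k$ is a product of at most $k$ nontrivial intervals in irreducible standard parabolic subgroups of finite rank. Passing to a subdiagram cannot decrease $\kappa$. It therefore suffices to bound the sizes of intervals of length at most $k$ in irreducible groups of finite rank with $\kappa(W)>k$.

This is immediate in rank at most two. In larger rank all labels are at most $6$, since otherwise there is a wild three-vertex subdiagram.

Suppose such an interval has more than $M_k$ coatoms. By Proposition 4.1, $W$ is wild, so $k<\kappa(W)\le6$. Proposition 5.1 then gives $\kappa(W)\le k$, a contradiction. Applying the bound on coatoms to all subintervals $[u,y]$ gives
$$|[u,v]|\le1+M_k+\dots+M_k^k.$$
There are only finitely many posets of bounded size. ∎

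**Proof of Corollary 1.2.** The first statement follows from $\kappa(W)\le6$.

A tree contains no exceptional diagram. Suppose a simply laced tree with three leaves contains a wild assembly of weight at most five. We may take the assembly to be connected. It is then a tree with three leaves and at least eight vertices.

A cap of weight two would force type $D$. So the weights are $(3,1)$, $(3,1,1)$ or $(4,1)$, with the single vertices forming a path attached to the base. The resulting diagrams are $E_6,E_7,E_8,\tilde E_6,\tilde E_7,\tilde E_8$, all of which are tame. Thus these trees have $\kappa\ge6$. ∎

**Proof of Corollary 1.3.** A wild assembly of weight three consists of three single vertices, or of a cap of weight two and one further vertex. In the second case, a joining label $3$ gives type $B$ or $D$, and a label $4$ gives type $\tilde C$ or $\tilde B$. Every larger label gives a wild diagram. Simply laced diagrams on three vertices are tame. ∎

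**Proof of Corollary 1.4.** The standard recursion for $R$-polynomials [BB, Chapter 5] expresses $R_{u,v}$ as $R_{us,vs}$ or as $(q-1)R_{u,vs}+qR_{us,vs}$. By induction, the absolute values of its coefficients sum to at most $3^{\ell(v)-\ell(u)}$.

The polynomial $P_{u,v}$ is determined by the poset $[u,v]$ and the $R$-polynomials of its subintervals. So Theorem 1.1(a) gives (1)⇒(2). The implication (2)⇒(3) is immediate.

Compare coefficients of $q^{k-1}$ in $q^kP_{u,v}(q^{-1})=\sum_zR_{u,z}P_{z,v}$. This gives the known identity
$$[q]P_{u,v}=\#\{\text{coatoms of }[u,v]\}+[q^{k-1}]R_{u,v}.$$
Thus (3) bounds the number of coatoms. By [BG, Lemma 2.3], the length and the number of coatoms bound the size of an interval. Theorem 1.1(b) now gives (1). ∎

## References

[BG] G. T. Barkley and C. Gaetz, *Bounded Bruhat intervals and affine Coxeter groups*, arXiv:2606.16894.

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

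[BH1] B. Brink and R. B. Howlett, *A finiteness property and an automatic structure for Coxeter groups*, Math. Ann. 296 (1993).

[BH2] B. Brink and R. B. Howlett, *Normalizers of parabolic subgroups in Coxeter groups*, Invent. Math. 136 (1999).

[CM] P.-E. Caprace and T. Marquis, *Open subgroups of locally compact Kac–Moody groups*, Math. Z. 274 (2013); arXiv:1108.4934.

[De] V. V. Deodhar, *On the root system of a Coxeter group*, Comm. Algebra 10 (1982).

[D1] M. Dyer, *Reflection subgroups of Coxeter systems*, J. Algebra 135 (1990).

[D2] M. Dyer, *On the "Bruhat graph" of a Coxeter system*, Compositio Math. 78 (1991).

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[Kn] F. Knop, *Some remarks on multiplicity free spaces*, in Representation Theories and Algebraic Geometry, Kluwer, 1998.

[KM] A. Knutson and E. Miller, *Subword complexes in Coxeter groups*, Adv. Math. 184 (2004).

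[Kr] D. Krammer, *The conjugacy problem for Coxeter groups*, Groups Geom. Dyn. 3 (2009), 71–171.

[M] T. Marquis, *Conjugacy classes and straight elements in Coxeter groups*, J. Algebra 407 (2014); arXiv:1310.1021.

[S] D. E. Speyer, *Powers of Coxeter elements in infinite groups are reduced*, Proc. Amer. Math. Soc. 137 (2009), 1295–1302.

[T] M. Takigiku, *A Pieri-type formula and a factorization formula for sums of K-k-Schur functions*, arXiv:1802.06335.

[W] W. Wang, *Local finiteness of the twisted Bruhat orders on affine Weyl groups*, arXiv:1905.06580.
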